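\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Co}{\mathscr{C}_{\mathrm{o}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An epigraph proof of the realisability theorem]{An epigraph proof of
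the realisability theorem with an application to point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lachi\`eze-Rey and Molchanov on
random elements with prescribed expectations and a bound on the mean of a
regularity modulus. The epigraph of the modulus is locally compact, and on it
the result follows directly from the Hahn--Banach and Riesz theorems. Complete
regularity of the space is not needed. An example shows that a closedness
property, used tacitly in the original proof, has to be assumed if the
modulus takes infinite values.

As an application, the realisability criteria for correlation measures of
point processes on compact spaces and in the stationary case are derived from
a single weaker condition near the diagonal.
\end{abstract}

\subjclass[2020]{Primary 60D05; secondary 28C05, 46A22, 60G55}
\keywords{Realisability, regularity modulus, epigraph, point process,
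correlation measure}

\maketitle

\section{Introduction}

A random element $\xi$ in a topological space $\sX$ assigns the number
$\Phi(\g)=\E\g(\xi)$ to each integrable function $\g$. In the
\emph{realisability problem}, a linear functional $\Phi$ is given on some
vector space $\G$ of functions, and one asks whether it arises in this way.
For continuous functions on a compact space, it is enough that $\Phi$ is
positive and $\Phi(1)=1$. Without compactness, mass may escape to infinity.

Kuna, Lebowitz and Speer \cite{KLS} prevented this escape for point processes
by asking for a finite third moment. Lachi\`eze-Rey and Molchanov \cite{LM}
replaced the third moment with an abstract lower semi-continuous function
$\chi$, the \emph{regularity modulus}. Their central result,
\cite[Theorem~2.6]{LM}, says that $\Phi$ has a realisation with
$\E\chi(\xi)\le r$ exactly when $\Phi(\g)\le r$ for all $\g\le\chi$. It was
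applied to point processes and random closed sets in \cite{LM}, and to random
measurable sets by Galerne and Lachi\`eze-Rey \cite{GL}.

The proof in \cite{LM} extends $\Phi$ first to $\G+\R\chi$ and then over an
auxiliary vector lattice. It verifies continuity along monotone sequences by
a compactness argument, applies Daniell's theorem, and recovers the bound on
$\E\chi(\xi)$ by approximating $\chi$ with continuous functions. The proof
given here has two steps.
\begin{enumerate}
\item (\emph{Lifting}) Replace $\sX$ with the set of pairs $(X,t)$ such that
$\chi(X)\le t$. This set is locally compact, and the functions $\g(X)/(1+t)$
are continuous on it and vanish at infinity.
\item (\emph{Representation}) Apply the Hahn--Banach and Riesz theorems to
these functions, and then forget the coordinate $t$.
\end{enumerate}
There is no lattice, no check of $\sigma$-additivity or tightness, and no
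approximation of $\chi$. The bound $r$ is read off from the total mass of the
Riesz measure. Some representation theorem must be used, since the Riesz
theorem for compact spaces is the special case $\chi=0$.

Dividing by a \emph{continuous} dominating function is a classical device in
moment problems, related to Choquet's adapted spaces \cite{Cho}; see Curto and
Fialkow \cite{CF} and Curto, Ghasemi, Infusino and Kuhlmann \cite{CGIK}. For
lower semi-continuous weights, the closest work is the Riesz theorem for
weighted spaces of D\"orsek and Teichmann \cite[Section~2]{DT}. It offers
another route to the theorem, but itself rests on a tightness criterion in
completely regular spaces and on approximation by bounded continuous
functions. A remark in \cite[Section~3]{DT}, attributed there to Rogers,
suggests rescaling by the weight and compactifying, and points out that the
weight is typically discontinuous. Passing to the epigraph, a standard
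operation in optimisation, removes this obstacle. We have not found it used
for this purpose before.

One point in the statement of \cite[Theorem~2.6]{LM} needs correction. The
sets $\{\chi\le\g\}$ are assumed there to be relatively compact, while the
proof treats them as closed. Under the hypotheses of \cite{LM} they are indeed
closed if $\chi$ is finite, or if the functions in $\G$ are continuous, or if
they are bounded. In general they need not be closed, and then the printed
statement can fail; see Example~\ref{ex}. We therefore make closedness
explicit. Nothing else is added, and two of the original assumptions are
dropped.

Section~\ref{sec:main} contains the theorem, its proof and the discussion of
closedness. Section~\ref{sec:pp}, which is not needed for that proof, gives a
short derivation of the main point process results of \cite{LM}, namely
Theorems~3.1 and~3.3 there. A counting lemma is proved in the Appendix. No
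result of \cite{LM} is used.

We keep the notation of \cite{LM}. Elements of $\sX$ are written $X$, counting
measures $Y$, and points of their carrier space $\XX$ are $x,y$. A real number
is identified with the corresponding constant function.

\section{Representing dominated functionals}\label{sec:main}

\subsection{Regularity moduli and the main theorem}

Let $\sX$ be a Hausdorff space, and let $\G$ be a vector space of real Borel
functions on $\sX$ that contains the constants.

\begin{definition}[see {\cite[Definition~2.5]{LM}}]
A lower semi-continuous function $\chi\colon\sX\to[0,\infty]$ is a
\emph{regularity modulus} if all the sets
\[
\sH_\g=\{X\in\sX\colon \chi(X)\le\g(X)\},\qquad \g\in\G,
\]
are relatively compact. A function is \emph{$\chi$-regular} if its
restriction to each of these sets is continuous.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\chi$ be a regularity modulus such that every $\g\in\G$ is $\chi$-regular
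and every $\sH_\g$ is closed. Let $\Phi$ be a linear functional on $\G$ with
$\Phi(1)=1$, and let $r\ge0$. A Borel random element $\xi$ in $\sX$ with
\begin{equation}\label{eq:real}
\E\g(\xi)=\Phi(\g)\quad\text{for all }\g\in\G,\qquad \E\chi(\xi)\le r,
\end{equation}
exists if and only if
\begin{equation}\label{eq:dom}
\sup_{\g\in\G,\ \g\le\chi}\Phi(\g)\le r.
\end{equation}
\end{theorem}

\subsection{Lifting to the epigraph}

Two textbook results are used. As usual, $C_0(\sE)$ is the space of continuous
real functions on $\sE$ vanishing at infinity, with the uniform norm.
\begin{itemize}
\item (Hahn--Banach, \cite[Theorem~3.2]{RudFA}) Let $p$ be a sublinear
function on a real vector space. A linear functional that is at most $p$ on a
subspace has a linear extension that is at most $p$ everywhere.
\item (Riesz, \cite[Theorems~2.14 and~6.19]{RudRCA}) If $\sE$ is a locally
compact Hausdorff space, each bounded positive linear functional $\Lambda$ on
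$C_0(\sE)$ is the integral with respect to a Borel measure of total mass
$\|\Lambda\|$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} If $\g\le\chi$, then
$\Phi(\g)=\E\g(\xi)\le\E\chi(\xi)\le r$.

\emph{Sufficiency.} The epigraph
\[
\sE=\{(X,t)\in\sX\times[0,\infty)\colon \chi(X)\le t\}
\]
is closed by lower semi-continuity. It is nonempty, since \eqref{eq:dom} rules
out $\chi\equiv\infty$. The set $\sE_n=\sE\cap\{t\le n\}$ is closed in
$\sH_n\times[0,n]$, hence compact, and it is a neighbourhood in $\sE$ of each
of its points with $t<n$. So $\sE$ is locally compact.

For $\g\in\G$, put
\[
\hat\g(X,t)=\frac{\g(X)}{1+t},\qquad (X,t)\in\sE.
\]
This function is continuous on each $\sE_n$, and so on $\sE$. If
$|\hat\g(X,t)|\ge\eps>0$, then $\chi(X)\le t\le|\g(X)|/\eps$. Thus $X$ lies in
one of the compact sets $\sH_{\g/\eps}$ and $\sH_{-\g/\eps}$, on which $\g$ is
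continuous and so bounded. The same inequality then bounds $t$. Hence
$\hat\g\in C_0(\sE)$.

Consider the sublinear function $p(f)=(1+r)\sup f^+$ on $C_0(\sE)$, where
$f^+=\max(f,0)$. If $m>\sup\hat\g^+$, then $\g/m-1\le\chi$, as is seen by
taking $t=\chi(X)$ wherever $\chi(X)$ is finite. By \eqref{eq:dom},
$\Phi(\g)\le(1+r)m$. Therefore
\[
\Phi(\g)\le p(\hat\g),\qquad \g\in\G.
\]
Applied to $\pm\g$, this shows that $\hat\g=0$ implies $\Phi(\g)=0$, so
$\hat\g\mapsto\Phi(\g)$ is a well-defined linear functional. Extend it by the
Hahn--Banach theorem to a linear functional $\Lambda\le p$ on $C_0(\sE)$. Then
$\|\Lambda\|\le1+r$, and $\Lambda$ is positive because $p(f)=0$ for $f\le0$.
By the Riesz theorem, $\Lambda$ is given by a measure $\nu$ with
$\nu(\sE)\le1+r$.

On $\sE$, define the measure $d\mu=(1+t)^{-1}d\nu$ and the continuous map
$\xi(X,t)=X$. Then
\[
\int\g(\xi)\,d\mu=\int\hat\g\,d\nu=\Phi(\g),\qquad \g\in\G.
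\]
The case $\g=1$ shows that $\mu$ is a probability measure. Finally,
\[
\int\chi(\xi)\,d\mu\le\int t\,d\mu=\nu(\sE)-1\le r.
\]
So $\xi$, on the probability space $(\sE,\mu)$, satisfies \eqref{eq:real}.
\end{proof}

\subsection{Comparison with the original hypotheses}

In \cite{LM}, the space $\sX$ is completely regular and $\G$ is
\emph{directed}, meaning that any two of its members have a common upper bound
in $\G$. Neither property was used above. On the other hand, closedness of
$\sH_\g$ is not listed in \cite{LM}. It is needed there at the step where a
relatively closed subset of some $\sH_\g$ is declared compact. In most
situations it is automatic.

\begin{proposition}\label{prop:closed}
Let $\chi$ be a regularity modulus, and let all functions in $\G$ be
$\chi$-regular. For $\g\in\G$, the set $\sH_\g$ is closed in each of the
following cases:
\begin{enumerate}
\item[(i)] $\g$ is continuous;
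\item[(ii)] $\g$ is bounded above on $\sH_\g$;
\item[(iii)] $\G$ is directed and $\chi$ is finite on the closure of $\sH_\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be in the closure of $\sH_\g$. It suffices to show that $\g$ is
continuous on $\sH_\g\cup\{X\}$, for then $\chi-\g$ is lower semi-continuous
there and $\chi(X)\le\g(X)$. Case (i) is clear. In case (ii),
$\sH_\g\cup\{X\}$ lies in the closed set $\sH_c$ for some constant $c$. In
case (iii), it lies in $\sH_{\g'}$ for any $\g'\in\G$ that dominates $\g$ and
the constant $\chi(X)$.
\end{proof}

The hypotheses of \cite[Theorem~2.6]{LM} thus imply those of
Theorem~\ref{thm:main}, unless some $\g$ is unbounded on $\sH_\g$ and $\sH_\g$
accumulates at a point where $\chi=\infty$. In that case the conclusion may be
false.

\begin{example}\label{ex}
Let $\sX=[0,1]$ and $\chi(x)=1/x$, with $\chi(0)=\infty$. Let $\G$ be spanned
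by $1$, $\mathsf u$ and $\mathsf v$, where $\mathsf u(x)=1-x$,
$\mathsf v(x)=1/x$ for $x>0$, and $\mathsf v(0)=0$. Every $\sH_\g$ is
relatively compact and is contained in $(0,1]$, where all members of $\G$ are
continuous. Each member is dominated by a multiple of $1+\mathsf v$, so $\G$
is directed. All hypotheses printed in \cite{LM} hold, but
$\sH_{\mathsf v}=(0,1]$ is not closed.

Put $\Phi(a+b\mathsf u+c\mathsf v)=a+2c$. If
$a+b\mathsf u+c\mathsf v\le\chi$, then letting $x\downarrow0$ gives $c\le1$,
and taking $x=1$ gives $a+c\le1$. Hence \eqref{eq:dom} holds with $r=2$.
However, $\E\mathsf u(\xi)=0$ forces $\xi=1$ a.s., and then
$\E\mathsf v(\xi)=1\ne\Phi(\mathsf v)$.
\end{example}

\begin{remark}
If complete regularity is understood without the Hausdorff axiom, identify
points that have the same neighbourhoods. The quotient is Hausdorff, its open
sets correspond to those of $\sX$, and Borel functions descend to it.
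Theorem~\ref{thm:main} applies to the quotient. Any choice of representatives
is a continuous map that carries the resulting random element back to $\sX$.
\end{remark}

\section{Point processes with a given correlation measure}\label{sec:pp}

\subsection{A condition near the diagonal}

Let $(\XX,\dist)$ be a locally compact complete separable metric space. Let
$\sN$ be the Polish space of counting measures on $\XX$ that are finite on
compact sets, with the vague topology, and let $\sN_0$ consist of those
without multiple points. A closed subset of $\sN$ is compact if and only if
$Y(C)$ is bounded on it for each compact $C\subset\XX$; see
\cite[Lemma~3.8]{KLS}. For $Y=\sum_i\delta_{x_i}$, write
\[
\g_h(Y)=\sum_{i\ne j}h(x_i,x_j).
\]
Let $\G$ consist of the functions $c+\g_h$, where $c\in\R$ and $h$ belongs to
the space $\Co$ of symmetric continuous functions with compact support. These
functions are continuous on $\sN$.

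Fix a symmetric measure $\rho$ on $\XX\times\XX$ that is finite on compact
sets, and put $\Phi(c+\g_h)=c+\int h\,d\rho$. Call $\Phi$ \emph{positive} if
$\Phi(\g)\ge0$ whenever $\g\ge0$ on $\sN$. A point process $\xi$ has
\emph{correlation measure} $\rho$ if
\begin{equation}\label{eq:corr}
\E\g_h(\xi)=\int h\,d\rho
\end{equation}
for all $h\in\Co$. Since $\Co$ determines symmetric Radon measures,
\eqref{eq:corr} then holds for all Borel $h$ with values in $[0,\infty]$.

For a nonempty compact set $C$ and $t>0$, the \emph{packing number} $P_t(C)$
is the largest size of a subset of $C$ with all pairwise distances greater
than $t$. Put
\[
D_t(C)=\{(x,y)\in C\times C\colon \dist(x,y)\le t\}.
\]
The use of packing numbers, and the idea of approximating the modulus from
within $\G$, are due to \cite{LM}. The saving here comes from building the
modulus out of $\rho$ as a series in $\G$.

\begin{theorem}\label{thm:pp}
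Assume that $\Phi$ is positive and that, for each nonempty compact $C$,
\begin{equation}\label{eq:diag}
\liminf_{t\downarrow0}P_t(C)\,\rho(D_t(C))=0.
\end{equation}
Then $\rho$ is the correlation measure of a simple point process. If
$\XX=\R^d$ and $\rho$ is invariant under the maps $(x,y)\mapsto(x+z,y+z)$,
the process can be taken stationary.
\end{theorem}

\begin{proof}
Take nonempty compact sets $C_1\subset C_2\subset\cdots$ such that every
compact set lies in one of them. By \eqref{eq:diag}, there are $t_k>0$ such
that $kp_k\,\rho(D_{t_k}(C_k))<2^{-k}$, where $p_k=P_{t_k}(C_k)$. Outer
regularity of $\rho$ and Urysohn's lemma give a nonnegative $h_k\in\Co$ with
$h_k\ge kp_k$ on the compact symmetric set $D_{t_k}(C_k)$ and
$\int h_k\,d\rho\le2^{-k}$. Put
\[
\chi_n=\g_{h_1}+\dots+\g_{h_n}\in\G,\qquad \chi=\sup_n\chi_n.
\]
Then $\chi$ is lower semi-continuous, $\Phi(\chi_n)\le1$, and
Lemma~\ref{lem:count} yields
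\begin{equation}\label{eq:growth}
\chi_k(Y)\ge k\,Y(C_k)\bigl(Y(C_k)-p_k\bigr),\qquad k\ge1.
\end{equation}

Fix $\g=c+\g_h$, and take $k>\max|h|$ such that $h$ is supported by
$C_k\times C_k$. Since $|\g(Y)|\le|c|+\max|h|\,Y(C_k)^2$, inequality
\eqref{eq:growth} shows that $Y(C_k)$ and $\g$ are bounded on
$\{\chi_k\le\g\}$. This set contains $\sH_\g$, so $\chi$ is bounded on
$\sH_\g$. By \eqref{eq:growth} again, so is $Y(C_m)$ for every $m$. Hence the
closed set $\sH_\g$ is compact.

Now suppose that $\g\le\chi$, and let $\eps>0$. The closed sets
\[
\sK_n=\{Y\in\sN\colon Y(\XX\setminus C_k)=0,\ \chi_n(Y)\le\g(Y)-\eps\},
\qquad n\ge k,
\]
consist of measures of uniformly bounded mass, so they are compact. They
decrease and have empty intersection, whence $\sK_n=\varnothing$ for some $n$.
Restricting $Y$ to $C_k$ does not change $\g(Y)$ and does not increase
$\chi_n(Y)$. Therefore $\g-\eps\le\chi_n$ on all of $\sN$, and positivity
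gives $\Phi(\g)\le1+\eps$. So \eqref{eq:dom} holds with $r=1$, and
Theorem~\ref{thm:main} provides a process $\xi$ with correlation measure
$\rho$. By \eqref{eq:diag}, the diagonal is $\rho$-null. Applying
\eqref{eq:corr} to its indicator shows that every process with correlation
measure $\rho$ is simple.

In the invariant case we use the standard averaging argument. Let $\xi_n$ be
$\xi$ translated by an independent uniform point of $[0,n]^d$. It has
correlation measure $\rho$, so $\E\chi(\xi_n)=\sup_m\Phi(\chi_m)\le1$. Since
$\chi$ has compact level sets, the sequence is tight. By Prokhorov's theorem,
a subsequence converges in distribution to some $\xi'$. For each fixed $z$,
the total variation distance between the laws of $\xi_n$ and $\xi_n+z$ tends
to zero, so $\xi'$ is stationary. For $\g\in\G$ and $\eps>0$, we have
$|\g|\le\eps\chi+c$, where $c$ bounds $|\g|$ on
$\sH_{\g/\eps}\cup\sH_{-\g/\eps}$. Thus $\E(|\g(\xi_n)|-c)^+\le\eps$ for all
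$n$. The variables $\g(\xi_n)$ are therefore uniformly integrable, and
$\E\g(\xi')=\Phi(\g)$.
\end{proof}

\subsection{Integral conditions}

Part (i) below is \cite[Theorem~3.3]{LM}, and parts (ii) and (iii) are
\cite[Theorem~3.1]{LM}. In the Euclidean case, put $w(x,y)=\|x-y\|^{-d}$,
which is infinite on the diagonal.

\begin{corollary}
\begin{enumerate}
\item[(i)] Let $\XX$ be compact and $r\ge0$. Let
$\psi\colon[0,\infty)\to[0,\infty]$ be nonincreasing, with
$\psi(t)/P_t(\XX)\to\infty$ as $t\downarrow0$. A simple process with
correlation measure $\rho$ and $\E\g_{\psi\circ\dist}(\xi)\le r$ exists if and
only if $\int\psi\circ\dist\,d\rho\le r$ and
$\Phi(\g_h)\ge\inf_{Y\in\sN_0}\g_h(Y)$ for all $h\in\Co$.
\item[(ii)] Let $\XX\subset\R^d$ be compact. A simple process with correlation
measure $\rho$ and $\E\g_w(\xi)<\infty$ exists if and only if $\Phi$ is
positive and $\int w\,d\rho<\infty$.
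\item[(iii)] Let $\XX=\R^d$, and let $\rho$ be translation invariant. A simple
stationary process with correlation measure $\rho$ and
$\E\g_w(\xi\cap C)<\infty$ for all compact $C$ exists if and only if $\Phi$ is
positive and $\int_{B\times B}w\,d\rho<\infty$ for some nonempty open set $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Necessity} follows from \eqref{eq:corr}.

\emph{Sufficiency.} By \eqref{eq:corr}, the moment bounds hold for any process
with correlation measure $\rho$, so it suffices to check the hypotheses of
Theorem~\ref{thm:pp}. In (i), $\Phi$ is positive because $\sN_0\subset\sN$.
Moreover, $\psi(t)\rho(D_t(\XX))\le r$, which gives \eqref{eq:diag}.

In (ii) and (iii), $w$ is $\rho$-integrable over $C\times C$ for each compact
$C$. For (iii), this is because finitely many sets $(B+z)\times(B+z)$ cover
the diagonal of $C\times C$, and $w$ is bounded on the compact remainder. In
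particular, the diagonal is $\rho$-null. Comparing volumes gives
$P_t(C)\le ct^{-d}$ for $t\le1$, with $c$ depending on $C$. Hence
\[
P_t(C)\,\rho(D_t(C))\le c\int_{D_t(C)}w\,d\rho\to0
\qquad\text{as }t\downarrow0
\]
by dominated convergence.
\end{proof}

\appendix
\section{Counting close pairs}

The following estimate, which is Lemma~A.1 of \cite{LM}, is a form of
Tur\'an's theorem \cite{Tur}. We recall the well-known greedy proof.

\begin{lemma}\label{lem:count}
Let $x_1,\dots,x_n$ be points of a nonempty compact set $C$, possibly with
repetitions, and let $t>0$. At least $n^2/P_t(C)-n$ ordered pairs $i\ne j$
satisfy $\dist(x_i,x_j)\le t$.
\end{lemma}

\begin{proof}
Assume that $n\ge1$, and call $i\ne j$ neighbours if $\dist(x_i,x_j)\le t$.
Select an index with the fewest neighbours, and remove it together with them.
Repeat this within the remaining indices until none is left. Let
$n_1,\dots,n_q$ be the sizes of the removed groups. The selected points are
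more than $t$ apart, so $q\le P_t(C)$. By minimality, each member of the
$l$th group has at least $n_l-1$ neighbours. The number of pairs is thus at
least $\sum_l n_l(n_l-1)$, which is at least $n^2/q-n$ by the Cauchy--Schwarz
inequality.
\end{proof}

\end{document}
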